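\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\overline{x}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\bN}{\overline{N}}
\newcommand{\bS}{\overline{S}}
\newcommand{\Err}{\mathcal{E}_n}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pen}{\operatorname{pen}}
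\newcommand{\Aosc}{$(\mathcal{A}^{\Psi}_{\rm osc})$}
\newcommand{\AH}{$(\mathcal{A}^{H}_{\rm loc})$}
\newcommand{\Ain}{$(\mathcal{A}^{\rm in})$}
\newcommand{\Along}{$(\mathcal{A}_{\infty})$}
\newcommand{\Adiff}{$(\mathcal{A}^{\Psi}_{\rm diff})$}

\begin{document}

\title{\textsc{Uniform in time mean-field limit of\\ generalized Hawkes processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chevallier proved that $n$ age dependent Hawkes processes with random mean-field interactions can be coupled with independent limit processes, up to an error $C(\theta)n^{-1/2}$ on $[0,\theta]$. We determine when the error per unit of time is $O(n^{-1/2})$ on the whole half-line, uniformly over the initial data. This happens if and only if the limit equation has an equilibrium which is linearly stable and globally attracting. The interaction functions are random, signed, and only dominated by a function in $L^1\cap L^2$. For bounded intensities, their strength is arbitrary.

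If the equilibrium is only linearly stable and the coefficients are bounded, the estimate holds in its basin of attraction for a time exponential in $n$. We also relax the Lipschitz assumption on the intensity, so that the results cover the discontinuous firing rates $\one_{s>\sigma(x)}$ of Pakdaman, Perthame and Salort.
\end{abstract}

\textit{Keywords}: Hawkes process, uniform propagation of chaos, time elapsed model, Volterra equation, empirical process

\smallskip
\textit{Mathematical Subject Classification}: 60G55, 60K35, 45D05, 92B20

\section{Introduction}

The intensity of a Hawkes process is a function of a weighted count of its past points. When the points are the spikes of a neuron, refractoriness makes the intensity depend also on the \emph{age}, the time elapsed since the last spike. Building on Delattre, Fournier and Hoffmann \cite{DFH}, Chevallier \cite{C} introduced the age dependent random Hawkes processes (ADRHP). In this model, neuron $i$ among $n$ has age $S^i_{t-}$ and intensity
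\begin{equation}\label{eq:model}
\lambda^i_t=\Psi(S^i_{t-},\gamma^i_t),\qquad
\gamma^i_t=\frac1n\sum_{j=1}^n\Big(\int_0^{t-}H_{ij}(t-z)N^j(dz)+F_{ij}(t)\Big),
\end{equation}
where the functions $H_{ij}$ and $F_{ij}$ are random, with means $h$ and $f_0$. His main result \cite[Theorem 4.1]{C} couples the network with independent processes $\bN^i$, of intensities $\bl^i$, so that
\begin{equation}\label{eq:old}
\E\Big[\sup_{t\le\theta}|N^i_t-\bN^i_t|\Big]\le\int_0^\theta\E|\lambda^i_t-\bl^i_t|\,dt\le C(\theta)\,n^{-1/2}.
\end{equation}
It requires $\Psi$ to be Lipschitz in its second variable, and either bounded or independent of the age. The law $u(t,\cdot)$ of the age of $\bN^i$ solves the system of Pakdaman, Perthame and Salort \cite{PPS},
\begin{equation}\label{eq:PPS}\tag{PPS}
\begin{cases}
\partial_tu+\partial_su+\Psi(s,\bx_t)u=0,\qquad u(t,0)=\int_0^\infty\Psi(s,\bx_t)u(t,s)\,ds,\\[2pt]
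\bx_t=f_0(t)+\int_0^th(t-z)u(z,0)\,dz.
\end{cases}
\end{equation}

The exponent in \eqref{eq:old} is that of the central limit theorem \cite{C2}, but the result has two limitations. First, the constant $C(\theta)$ comes from Gr\"onwall's lemma, so it is informative only up to times of order $\log n$. A bound linear in $\theta$ is proved in \cite[Proposition 4.2]{C} for weak coupling, but only on a short time interval when $\Psi$ depends on the age. Yet the analysis of \eqref{eq:PPS} is mostly about large times \cite{PPS,MQW,CCT}. Second, the basic firing rate of \cite{PPS}, namely $\Psi(s,x)=\one_{s>\sigma(x)}$, is not Lipschitz in $x$.

Raad, Ditlevsen and L\"ocherbach \cite{RDL} extended the mean-field limit to unbounded Lipschitz rates, and Schmutz \cite{Sch} added a leaky memory variable. Like the Markovian result of Qui\~ninao \cite{Q}, these limit theorems concern bounded time intervals and rates that are continuous in $x$. Without age dependence, Agathe-Nerine \cite{AN} reached times polynomial in $n$, for exponential kernels and under a subcriticality condition. Duval and Lu\c{c}on \cite{DL} mention as open the long-term stability of the network near a locally stable equilibrium for general kernels. Exponentially long times are reached in \cite{LM} for a different, Markovian, model of neurons.

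For smooth mean-field diffusions on the torus, Delarue and Tse \cite{DT} showed that global attraction together with linear stability gives a weak error bound that is uniform in time. We borrow this pair of conditions from them. Their proof uses the master equation, which is not available here: the network has infinite memory, its coefficients may be discontinuous, and the inputs $\gamma^i$ are not functions of the empirical measure of the spike trains.

\medskip
Let $\Err(t)$ be the average over $i$ of $\E|\lambda^i_t-\bl^i_t|+\P(S^i_{t-}\ne\bS^i_{t-})$. We prove the following.
\begin{itemize}
\item On bounded intervals, $\Err(t)\le Cn^{-1/2}$ for a class of rates that contains both the unbounded Lipschitz rates and the threshold rates (Theorem \ref{thm:finite}).
\item The bound $\sup_{t\ge0}\Err(t)\le Cn^{-1/2}$ holds, uniformly over the initial data, \emph{if and only if} \eqref{eq:PPS} has a linearly stable and globally attracting equilibrium (Theorem \ref{thm:main}). Then \eqref{eq:old} holds with $C(\theta)=C\theta$ for all $\theta$.
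\item If the coefficients are bounded and $\bx$ converges to a linearly stable equilibrium, then $\Err(t)\le C(n^{-1/2}+te^{-c'n})$ (Theorem \ref{thm:local}). For bounded rates and kernels, this is a long-term stability result of the kind asked for in \cite{DL}.
\end{itemize}

The main step is to show, without any stability assumption, that the mean activity of the network almost solves the limit equation at all times (Proposition \ref{prop:key}). The difficulty is that the neurons receive different inputs, which are correlated with the $H_{ij}$'s and with their own noise. We prove a law of large numbers that is uniform over all the activities that the network could have. The tools come from statistical learning: margins \cite{KP}, Gaussian comparison \cite{BMe} and offset complexities \cite{LRS}. Regeneration times of the driving Poisson measure are used in the spirit of \cite{BM,RDL}. Stability criteria in terms of Laplace transforms are classical for such models, see \cite{G,Co,CCT}.

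Section \ref{sec:model} describes the model, and Section \ref{sec:limit} studies the limit equation under perturbations. The main results are in Section \ref{sec:mf}. The longer proofs and the classical tools are in the two appendices.

\paragraph{General notations}
\begin{itemize}
\item $f*g(t)=\int_0^tf(t-z)g(z)\,dz$ and $\hat f(z)=\int_0^\infty e^{-zt}f(t)\,dt$.
\item $\|f\|_p$ is the $L^p(\R_+)$ norm. For a process $Y$ and $\theta\in(0,\infty]$, we set $[Y]_\theta=\sup_{t<\theta}\E|Y_t|$.
\item Constants $C$ may change from line to line. They never depend on $n$ or $t$.
\end{itemize}

\section{Age dependent random Hawkes processes}\label{sec:model}

\subsection{Parameters of the model}

We use the setting of \cite[Section 4.1]{C}. The function $\Psi:\R_+\times\R\to\R_+$ is Borel. On a complete filtered probability space, we are given the following $\mathcal F_0$-measurable objects.
\begin{itemize}
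\item An array $(H_{ij})_{i,j\ge1}$ of random functions\footnote{They are regarded as random elements of $L^1_{\rm loc}(\R_+)$, with a fixed measurable choice of representatives.} with law $\mu_H$. The entries of each row are independent, and the rows are exchangeable.
\item Initial ages $(S^i_0)_{i\ge1}$, i.i.d.\ with law $\uin$ and independent of $(H_{ij})$.
\item An array $(F_{ij})_{i,j\ge1}$ of random functions with law $\nu_F$, with independent entries in each row.
\end{itemize}
We set $h(t)=\E H_{11}(t)$ and $f_0(t)=\E F_{11}(t)$. The function $\Psi$ and the law of $(H_{ij})$ are fixed. The initial ages and the array $(F_{ij})$ form the \emph{datum}.

\subsection{List of assumptions}

\paragraph{Main assumptions} These are in force throughout.
\begin{description}
\item[\Aosc] We have $\Psi(s,x)\le b_0+b_1|x|$. There are a constant $L$ and a Borel function $\omega(s,x,y)\ge0$, non-decreasing in $y$, such that
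\[
\sup_{|x'-x|\le y}|\Psi(s,x')-\Psi(s,x)|\le Ly+\omega(s,x,y),\qquad\int_0^\infty\omega(s,x,y)\,ds\le Ly.
\]
\item[\AH] We have $|H_{ij}|\le M$ for a deterministic function $M\in L^2_{\rm loc}$.
\item[\Ain] The function $f_0$ is continuous and $\operatorname{Var}F_{11}(t)$ is locally bounded. If $\omega\not\equiv0$, we also require that $\uin$ has a bounded density and that each $S^i_0$ is independent of $(H_{ij},F_{ij},S^j_0)_{j\ne i}$.
\end{description}
The Lipschitz rates of \cite{C} correspond to $\omega\equiv0$. For $\Psi=\one_{s>\sigma(x)}$ with $\sigma$ Lipschitz, take for $\omega$ the indicator of $|s-\sigma(x)|\le{\rm Lip}(\sigma)y$. The independence condition holds when $F_{ij}$ is generated through $H_{ij}$ by the spikes of neuron $j$ before time $0$, as in \cite{C}.

\paragraph{Additional assumptions} These are used for large times only.
\begin{description}
\item[\Along] We have $M\in L^1\cap L^2$ and $b_1\|M\|_1<1$. For each $R$ there are $a,s_0>0$ such that $\Psi(s,x)\ge a$ for $s\ge s_0$ and $|x|\le R$.
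\item[\Adiff] (at a point $x_*$) The quotients $\nabla_{x,x'}\Psi(s)=(\Psi(s,x)-\Psi(s,x'))/(x-x')$ converge vaguely on $\R_+$ to a signed Radon measure $\psi(ds)$, as $x\ne x'$ both tend to $x_*$.
\end{description}
When $\Psi$ is bounded we take $b_1=0$, and the size of $M$ is then unrestricted. Assumption \Adiff{} holds for Lipschitz rates of class $\mathcal C^1$ in $x$. It also holds for threshold rates with $\sigma\ge0$ of class $\mathcal C^1$, with $\psi=-\sigma'(x_*)\delta_{\sigma(x_*)}$.

A family of data is \emph{bounded} if $\|f_0\|_\infty$, $\sup_t\operatorname{Var}F_{11}(t)$ and (when $\omega\not\equiv0$) $\|\uin\|_\infty$ are bounded over it. Fix a background level $f_\infty\in\R$. A bounded family is \emph{convergent} if $f_0(t)\to f_\infty$ as $t\to\infty$, uniformly over the family.

We treat two regimes at once.
\begin{itemize}
\item In the \emph{finite regime}, we fix a datum and $\theta<\infty$. All functions are restricted to $[0,\theta]$, and constants may depend on $\theta$.
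\item In the \emph{long regime}, \Along{} holds and the datum ranges over a bounded family. Constants are uniform over this family and over $\theta\in(0,\infty]$.
\end{itemize}
Let $F_0=1+\sup|f_0|$, where the supremum is over time and data. Let $B$ solve $B=1+b_0+b_1F_0+b_1M*B$, and set
\[
b=\sup_tB(t),\qquad R=F_0+2b\|M\|_1.
\]
In the long regime $b=(1+b_0+b_1F_0)/(1-b_1\|M\|_1)$, so that
\begin{equation}\label{eq:trunc}
\Psi(s,x)\le b\quad\text{whenever }|x|\le F_0+b\|M\|_1.
\end{equation}
In that regime we also fix $a\le b$ and $s_0$ corresponding to $R$.

\subsection{Representation by thinning}

Let $(\Pi^i)_{i\ge1}$ be independent $(\mathcal F_t)$-Poisson measures on $\R_+^2$ with unit intensity. Neuron $i$ spikes at an atom $(r,\zeta)$ of $\Pi^i$ if and only if $\zeta\le\lambda^i_r$, with $\lambda^i$ given by \eqref{eq:model}. By the growth bound on $\Psi$, this system is dominated by a linear Hawkes process \cite[Lemma B.1 and Section A.1]{C}. Hence it is well defined, and $g(t)=n^{-1}\sum_i\E\lambda^i_t$ is locally integrable. Since $g\le C+b_1M*g$, Lemma \ref{lem:volterra} gives $g\le C$ in both regimes.

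The limit neuron $\bN^i$ is built from the same $S^i_0$ and $\Pi^i$. Its intensity is
\begin{equation}\label{eq:limit}
\bl^i_t=\Psi(\bS^i_{t-},\bx_t),\qquad\text{where}\quad\bx=f_0+h*\bl,\quad\bl(t)=\E\bl^i_t.
\end{equation}

\section{Study of the limit dynamics}\label{sec:limit}

\subsection{Study of the linear system}\label{sec:linear}

An \emph{input} is a Borel function $x:\R_+\to[-R,R]$. Given $S_0\sim\uin$ and a Poisson measure $\Pi$, let $N^x$ be the neuron with intensity $\Psi(S^x_{t-},x_t)\wedge b$ obtained by thinning. Let $\Lambda[x](t)$ be its mean intensity. Decomposing according to the last spike, we see that the law of $S^x_t$ has on $[0,t)$ the density
\begin{equation}\label{eq:density}
u^x(t,s)=\Lambda[x](t-s)\exp\Big(-\int_0^s\Psi(s',x_{t-s+s'})\wedge b\;ds'\Big)\le b.
\end{equation}
On $[t,\infty)$, this law is the translate of $\uin$ multiplied by the probability of not having spiked.

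An atom $(r,\zeta)$ of $\Pi$ is a \emph{candidate} if $\zeta\le b$. In the long regime, it is a \emph{regeneration} if $r>s_0$, $\zeta\le a$ and there is no candidate in $[r-s_0,r)$. Every $N^x$ spikes at every regeneration. In the finite regime, we declare that there are no regenerations. A time $r<t$ is \emph{$t$-relevant} if there is no regeneration in $(r+s_0,t)$. Cutting this interval into blocks of length $s_0+1$, we find $c>0$ such that
\begin{equation}\label{eq:regen}
\P(r\text{ is $t$-relevant}\mid\mathcal F_r)\le Ce^{-c(t-r)}.
\end{equation}
This also holds at stopping times, and it is trivial in the finite regime. We fix $c$, with $c\le a$ in the long regime, and write
\[
\pi*g(t)=g(t)+\int_0^te^{-c(t-r)}g(r)\,dr.
\]

Fix $t$, and let $\zeta^0$ be uniform on $[0,b]$ and independent of everything else. Let $\mathcal P$ be the finite set made of the $t$-relevant candidates and of the virtual point $(t,\zeta^0)$. Its elements are written $p=(r_p,\zeta_p)$. Given real numbers $\mathbf x=(x_p)_{p\in\mathcal P}$, consider the following run. It starts with a spike at the last regeneration before $t$, or from age $S_0$ at time $0$ if there is none. Each later point $p$, reached at age $s$, is accepted if $\zeta_p\le\Psi(s,x_p)$. The \emph{outcome} $O(\mathbf x)$ is the pair formed by the age and the decision at the virtual point. For an input $x$, we write $O(x)$ for the outcome with $x_p=x_{r_p}$. It equals $(S^x_{t-},\one_{\zeta^0\le\Psi(S^x_{t-},x_t)})$.

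In any run, the age at which a decision is taken at time $r$ belongs to
\[
\mathcal S(r)=\{S_0+r\}\cup\{r-r':\ r'\text{ is the time of an $r$-relevant candidate}\}.
\]
The sensitivity of a point $(r,\zeta)$ to the value of the input is measured by
\[
d((r,\zeta),x)=1\wedge\inf\big\{y>0:\ |\zeta-\Psi(s,x)|\le Ly+\omega(s,x,y)\text{ for some }s\in\mathcal S(r)\big\}.
\]
We say that $p$ \emph{separates} two numbers $x,x'$ if $\one_{\zeta_p\le\Psi(s,x)}\ne\one_{\zeta_p\le\Psi(s,x')}$ for some $s\in\mathcal S(r_p)$.

\begin{lem}\label{lem:one}
In both regimes, the following statements hold.
\begin{enumerate}[(a)]
\item If $g\ge0$ is predictable and $g_1(r)=\E g(r,\zeta^0)$, then $\E\sum_{p\in\mathcal P}g(p)\le C\,\pi*g_1(t)$.
\item For all $r$, $x$ and $y\ge0$, we have $\P(d((r,\zeta^0),x)\le y)\le Cy$. If $\omega\equiv0$, this also holds conditionally on $S_0$.
\item If $O(\mathbf x)\ne O(\mathbf x')$, then some $p\in\mathcal P$ separates $x_p$ and $x'_p$. If $p$ separates $x$ and $x'$, then $d(p,x)\le|x-x'|$.
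\end{enumerate}
Consequently, for any two inputs,
\begin{equation}\label{eq:lip}
b^{-1}|\Lambda[x](t)-\Lambda[x'](t)|\le\P(O(x)\ne O(x'))\le C\,\pi*|x-x'|(t).
\end{equation}
\end{lem}

\begin{proof}
Item (a) follows from \eqref{eq:regen}, applied at the candidate times, and from the compensation formula. In particular $\E\operatorname{Card}\mathcal S(r)\le C$. For $0<y<1$, the probability in (b) is at most
\[
\frac2b\,\E\sum_{s\in\mathcal S(r)}\big(2Ly+\omega(s,x,2y)\big).
\]
The first part of the sum has mean at most $Cy$. The second part vanishes if $\omega\equiv0$, and otherwise has mean at most $2Ly(b+\|\uin\|_\infty)$. This proves (b).

For (c), consider the first point at which the two runs take different decisions: their ages agree there. If $p$ separates $x$ and $x'$, then $\zeta_p$ lies between $\Psi(s,x)$ and $\Psi(s,x')$, and \Aosc{} applies. Finally, \eqref{eq:lip} follows from (c), (a) and (b).
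\end{proof}

In the long regime, \eqref{eq:regen} also shows that a change of initial age modifies $\Lambda[x](t)$ by at most $Ce^{-ct}$.

\subsection{Study of the (PPS) system}

\begin{prop}\label{prop:wp}
Equation \eqref{eq:limit} has a unique locally bounded solution $\bx$. It is continuous, and in both regimes $\bl^i\le b$ and $\bl=\Lambda[\bx]$.
\end{prop}

\begin{proof}
Consider a solution, with rate $\Psi$ or $\Psi\wedge b$. The function $g=b_0+b_1|\bx|$ satisfies $g\le b_0+b_1F_0+b_1M*g$, so $g\le B\le b$. Hence the two rates give the same solutions, namely the fixed points of $x\mapsto f_0+h*\Lambda[x]$. This map sends inputs to continuous inputs. By \eqref{eq:lip}, it is a contraction for the norm $\sup_te^{-At}|x_t|$ when $A$ is large.
\end{proof}

Assume now \Along. Under a constant input $x$, the stationary firing rate is
\[
m(x)=\Big(\int_0^\infty e^{-\int_0^s\Psi(s',x)ds'}ds\Big)^{-1}\le b_0+b_1|x|.
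\]
An \emph{equilibrium} is a solution of $x_*=f_\infty+m(x_*)\int_0^\infty h$. One exists, because $m$ is continuous and $b_1\|h\|_1<1$. For an equilibrium satisfying \Adiff, put
\[
m_*=m(x_*),\qquad Q(s)=e^{-\int_0^s\Psi(s',x_*)ds'},\qquad u_*=m_*Q,\qquad q(t)=\int Q(s+t)\,\psi(ds).
\]
The choice $\uin=u_*$ and $f_0(t)=f_*(t):=f_\infty+m_*\int_t^\infty h$ gives the constant solution $\bx=x_*$.

\begin{defn}
The equilibrium $x_*$ is \emph{linearly stable} if
\begin{equation}\label{eq:spectral}
\hat Q(z)\ne m_*\,\hat h(z)\,\hat q(z)\qquad\text{whenever }\re z\ge0.
\end{equation}
It is \emph{globally attracting} if $\bx_t\to x_*$ for every bounded density $\uin$ and every continuous $f_0$ that tends to $f_\infty$.
\end{defn}

For $\Psi=\Phi(x)$, condition \eqref{eq:spectral} reads $\Phi'(x_*)\hat h(z)\ne1$. For $\Psi=\one_{s>\sigma(x)}$ and $\sigma_*=\sigma(x_*)$, it reads
\[
1+\frac{1-e^{-\sigma_*z}}z+\frac{\sigma'(x_*)}{1+\sigma_*}\,\hat h(z)\ne0.
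\]
The meaning of \eqref{eq:spectral} is given by the next lemma, proved in \ref{app:lin}.

\begin{lem}\label{lem:lin}
Consider the long regime with a convergent family, and an equilibrium $x_*$ satisfying \Adiff. Then $\hat Q$ does not vanish on $\{\re z\ge0\}$. There is a function $k_*$ with $|k_*|\le C\,\pi*|h|$ and $\hat k_*=m_*\hat h\hat q/\hat Q$ that has the following property. For each $\epsilon>0$ there are $T,\delta>0$ and $\kappa\ge0$, with $\|\kappa\|_1\le\epsilon$, such that
\begin{equation}\label{eq:lin}
\big|h*(\Lambda[x]-\Lambda[x'])-k_**(x-x')\big|(t)\le\kappa*|x-x'|(t)
\end{equation}
whenever $t\ge T$ and the inputs $x,x'$ are within $\delta$ of $x_*$ on $[t-T,t]$. If $\uin=u_*$, this also holds for $t<T$, with the interval $[0,t]$.
\end{lem}

We denote by $\Res$ the resolvent of $k_*$. By Lemma \ref{lem:volterra}, $x_*$ is linearly stable if and only if $\Res\in L^1$.

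\subsection{Perturbed solutions}

A \emph{perturbed solution} is a function $x=f_0+h*\ell$, where $\ell:\R_+\to[0,b]$ is measurable and possibly random. Its \emph{defect} is $D=\ell-\Lambda[x]$. Here the deterministic functional $\Lambda$ is evaluated at the path $x$. We have
\begin{equation}\label{eq:diff}
x-\bx=h*(\Lambda[x]-\Lambda[\bx])+h*D.
\end{equation}

\begin{prop}\label{prop:stab}
Let $x$ be a random perturbed solution.
\begin{enumerate}[(i)]
\item In the finite regime, $[x-\bx]_\theta\le C[D]_\theta$.
\end{enumerate}
In the setting of Lemma \ref{lem:lin}, assume moreover that $x_*$ is linearly stable.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item There is $\delta>0$ such that $\limsup_t|\bx_t-x_*|<\delta$ implies $\bx_t\to x_*$.
\item If $x_*$ is globally attracting, then $[x-\bx]_\infty\le C[D]_\infty$.
\item For a single datum such that $\bx_t\to x_*$, there is $\delta_0>0$ such that, for all $\theta$,
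\[
[x-\bx]_\theta\le C[h*D]_\theta+C\,\P\Big(\sup_{t\le\theta}|h*D(t)|>\delta_0\Big).
\]
\end{enumerate}
\end{prop}

The proof is in \ref{app:stab}.

\begin{rem}\label{rem:strong}
\textbf{On strong coupling.} The two stability conditions do not force the interaction to be small. Let $\Psi$ be bounded and non-decreasing in $x$, and let $h(t)=-J\nu e^{-\nu t}$ with $J>0$ arbitrary. There is a single equilibrium, which does not depend on $\nu$. If it satisfies \Adiff, then both conditions hold for small $\nu$.

Indeed, $\Theta=m_*\hat q/\hat Q$ is continuous on $\{\re z\ge0\}$, with $\Theta(0)\ge0$. It is bounded, since $q$ has bounded variation and $z\hat Q(z)\to1$ at infinity. A point violating \eqref{eq:spectral} satisfies $z=-\nu(1+J\Theta(z))$. Hence $z=O(\nu)$ and $\re z<0$, a contradiction.

Next, let $w=f_\infty+h*\bl$ and $\Delta=\limsup|w-x_*|$. Then $\bx-w\to0$ and $w'=-\nu(w-x_*+J(\bl-m_*))$. From some time on, \eqref{eq:lip} applies with constants that depend neither on $\nu$ nor on the datum. It gives $\limsup|w'|\le C\nu\Delta$, and then $\limsup|\bl-m(w)|\le C\nu\Delta$. Since $m$ is non-decreasing, the equation for $w$ yields $\Delta\le CJ\nu\Delta$. Thus $\Delta=0$.
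\end{rem}

\section{Mean-field dynamics}\label{sec:mf}

\subsection{Coupling}

We measure the error of the coupling by
\[
\Err(t)=\frac1n\sum_{i=1}^n\Big(\E|\lambda^i_t-\bl^i_t|+\P(S^i_{t-}\ne\bS^i_{t-})\Big),\qquad\rho=\sup_{t<\theta}\Err(t)\le C.
\]
When the neurons are exchangeable, as they are taken to be in \cite{C}, all the terms of this average are equal. The network defines a random perturbed solution,
\[
\ell^n=\frac1n\sum_{i=1}^n\lambda^i\wedge b,\qquad x^n=f_0+h*\ell^n,\qquad D^n=\ell^n-\Lambda[x^n].
\]
The next result is the probabilistic core of the paper. It is proved in \ref{app:key}.

\begin{prop}\label{prop:key}
In both regimes, for every $\eta\in(0,1/4]$,
\begin{equation}\label{eq:key}
[D^n]_\theta\le C\eta\rho+C_\eta n^{-1/2},\qquad\rho\le C[x^n-\bx]_\theta+C\eta\rho+C_\eta n^{-1/2},
\end{equation}
where $C$ does not depend on $\eta$. In the long regime, if $\Psi$, $M$ and $F_{11}$ are bounded by a constant, then for every $\epsilon>0$ there are $C_\epsilon,c_\epsilon>0$ such that
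\begin{equation}\label{eq:keyexp}
\sup_{t\ge0}\E(|D^n_t|-\epsilon)_+\le C_\epsilon e^{-c_\epsilon n}.
\end{equation}
\end{prop}

We start with bounded time intervals. The following statement contains \cite[Theorem 4.1]{C} when the variance of $F_{11}(t)$ is locally bounded.

\begin{thm}\label{thm:finite}
Under \Aosc, \AH{} and \Ain, for every $\theta<\infty$ there is $C$ such that $\Err(t)\le Cn^{-1/2}$ for all $n\ge1$ and $t<\theta$.
\end{thm}

\begin{proof}
By \eqref{eq:key} and Proposition \ref{prop:stab}(i), $\rho\le C\eta\rho+C_\eta n^{-1/2}$. Choose $\eta$ such that $C\eta\le1/2$.
\end{proof}

Our main result is the following characterization.

\begin{thm}\label{thm:main}
Assume \Aosc{} and \Along. Fix $f_\infty$, and assume \Adiff{} at each equilibrium. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every convergent family of data satisfying \Ain, there is $C$ such that, for all the data of the family and all $n\ge1$,
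\[
\sup_{t\ge0}\Err(t)\le C\,n^{-1/2}.
\]
\item There is an equilibrium that is linearly stable and globally attracting.
\end{enumerate}
\end{thm}

\begin{proof}
If (ii) holds, argue as for Theorem \ref{thm:finite}, with $\theta=\infty$ and Proposition \ref{prop:stab}(iii). Conversely, assume (i) and let $x_*$ be an equilibrium.

\medskip
-1. \emph{Linear stability.} Let $C_*$ be the constant given by (i) for the family defined by $\uin=u_*$, $|f_0-f_*|(t)\le e^{-t}$ and $\operatorname{Var}F_{11}(t)\le1$. Let $g$ be continuous with compact support. Denote by $(\bx^\alpha,\bl^\alpha)$ the solution of \eqref{eq:limit} for $\uin=u_*$ and $f_0=f_*+\alpha g$. Then
\[
\bx^\alpha-x_*=\alpha g+h*(\bl^\alpha-m_*).
\]
By \eqref{eq:lip} and Gr\"onwall's lemma, this is $O(\alpha)$ on bounded intervals. Lemma \ref{lem:lin} then gives
\begin{equation}\label{eq:response}
\alpha^{-1}(\bx^\alpha_t-x_*)\longrightarrow(g+\Res*g)(t)\qquad\text{as }\alpha\to0.
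\end{equation}

Assume $|g|\le1$ and take $F_{ij}=f_*+\chi_jg$, where the $\chi_j$'s are uniform signs, independent of each other and of everything else. Let $\chi=n^{-1}\sum_j\chi_j$ and $a_n(t)=n^{-1}\sum_i\E[\lambda^i_t\mid\chi]$. This datum has $f_0=f_*$, so $\E|a_n(t)-m_*|\le C_*n^{-1/2}$.

Given $\chi$, the network is the one associated with the deterministic functions $F_{ij}=f_*+\chi g$. For large $n$, this datum belongs to the family on the event $A_n=\{1\le\sqrt n\chi\le2\}$. Therefore $|a_n(t)-\bl^\chi(t)|\le C_*n^{-1/2}$ on $A_n$. Combining the two bounds, we get
\[
\E\big[\one_{A_n}\chi^{-1}|\bx^\chi_t-x_*|\big]\le1+2C_*\|h\|_1.
\]
Now $\P(A_n)$ has a positive limit. By \eqref{eq:response}, $|\Res*g(t)|$ is bounded independently of $t$ and $g$. Hence $\Res\in L^1$.

\medskip
-2. \emph{Global attraction.} Let $u$ be a bounded density, and let $f$ be continuous and tend to $f_\infty$. For $p\in[0,1]$, take $\uin=(1-p)u_*+pu$ and $F_{ij}=f_*+\chi_j(f-f_*)$. The $\chi_j$'s are now independent Bernoulli variables with parameter $p$, again independent of everything else. These data form a convergent family. Let $(\bx^p,\bl^p)$ be the corresponding solutions.

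The networks with parameters $p$ and $p'$ can be made identical with probability at least $1-2n|p-p'|$. Comparing both limits with $\E\ell^n_t$ gives
\[
\|\bl^p-\bl^{p'}\|_\infty\le2Cn^{-1/2}+2bn|p-p'|\qquad\text{for every }n.
\]
Thus $p\mapsto\bx^p$ is continuous for the uniform norm on $\R_+$. The set of $p$ such that $\bx^p_t\to x_*$ is therefore closed. It is open by Proposition \ref{prop:stab}(ii), and it contains $0$. So it contains $1$.
\end{proof}

The proof of necessity used the randomness of the $F_{ij}$'s. Under two further assumptions, the Poisson noise alone has the same effect (see \ref{app:poisson}).

\begin{prop}\label{prop:poisson}
In Theorem \ref{thm:main}, assume also that $\sqrt\Psi$ is Lipschitz in $x$, uniformly in $s$, and that $\int_0^\infty\sqrt t\,|h(t)|\,dt<\infty$. Then (ii) follows from (i) restricted to deterministic functions $F_{ij}=f_0$.
\end{prop}

Without global attraction, the approximation still lasts for an exponentially long time.

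\begin{thm}\label{thm:local}
Assume \Aosc, \Ain{} and \Along, and that $\Psi$, $M$ and $F_{11}$ are bounded by a constant. Suppose that $f_0(t)\to f_\infty$, and that $\bx$ converges to a linearly stable equilibrium satisfying \Adiff. Then there are $C,c'>0$ such that
\[
\Err(t)\le C\big(n^{-1/2}+te^{-c'n}\big)\qquad\text{for all }n\ge1\text{ and }t\ge0.
\]
Moreover, $\P(\sup_{t<\theta}|x^n_t-\bx_t|>\epsilon)\le C_\epsilon\theta e^{-c_\epsilon n}$ for all $\epsilon,\theta>0$.
\end{thm}

\begin{proof}
For every $\epsilon'>0$,
\[
\sup_{t\le\theta}|h*D^n(t)|\le\epsilon'\|h\|_1+\|h\|_\infty\int_0^\theta(|D^n_t|-\epsilon')_+\,dt.
\]
By \eqref{eq:keyexp} and Markov's inequality, this supremum exceeds a given $\epsilon>0$ with probability at most $C_\epsilon\theta e^{-c_\epsilon n}$. Proposition \ref{prop:stab}(iv) and \eqref{eq:key} give $\rho\le C\eta\rho+C_\eta n^{-1/2}+C\theta e^{-c'n}$. Taking $\eta$ small and $\theta=t+1$ proves the first claim. For the second, apply Proposition \ref{prop:stab}(iv) to each path of $x^n$, regarded as a deterministic perturbed solution.
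\end{proof}

\subsection{Mean-field approximations}

\begin{cor}
Under the equivalent conditions of Theorem \ref{thm:main}, consider a convergent family of data, and let $u(t,\cdot)$ be the law of $\bS^1_t$. There is $C$ such that, for all $t,\theta\ge0$ and all Borel functions $\varphi$ with $|\varphi|\le1$,
\begin{gather*}
\frac1n\sum_{i=1}^n\E\operatorname{Card}\big((N^i\triangle\bN^i)\cap[t,t+\theta]\big)\le\frac{C\theta}{\sqrt n},\\
\E\Big|\frac1n\sum_{i=1}^n\varphi(S^i_{t-})-\int\varphi(s)\,u(t,ds)\Big|\le\frac C{\sqrt n}.
\end{gather*}
Under the assumptions of Theorem \ref{thm:local}, the same bounds hold for $t+\theta\le e^{c'n/2}$.
\end{cor}

\begin{proof}
The symmetric difference $N^i\triangle\bN^i$ has intensity $|\lambda^i-\bl^i|$, which gives the first bound. For the second, replace $S^i$ by $\bS^i$ at a cost $2\Err(t)$, and use the independence of the $\bS^i$'s.
\end{proof}

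\section{Conclusion}

For ADRHPs, propagation of chaos at rate $n^{-1/2}$ on the whole half-line reduces to two properties of the deterministic system \eqref{eq:PPS}. These properties involve the interaction functions only through their mean $h$. A proof of stability for \eqref{eq:PPS}, at weak or strong coupling and for smooth or threshold rates, thus carries over to the finite network.

The necessity part of Theorem \ref{thm:main} concerns bounds that are uniform over convergent families. We do not claim that a bound for a single datum implies global attraction. We also do not determine how $\Err(t)$ grows when $\bx$ oscillates, or when the equilibrium is marginally stable.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:lin}}\label{app:lin}

In this proof we write $\Psi$ for $\Psi\wedge b$, which still satisfies \Aosc. The equilibrium equation gives $m_*\le b$. By \eqref{eq:trunc}, the truncation has no effect for $|x-x_*|\le1$. Let $\kappa_0=\pi*|h|\in L^1$.

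\medskip
-1. \emph{An exact formula.} Fix $t$. Let $G(r,s)$ be the mean of $\int_{(r,t]}h(t-z)N(dz)$ for a neuron with input $x'$ and age $s$ at time $r$. Put
\[
J(r,s)=h(t-r)+G(r,0)-G(r,s).
\]
By \eqref{eq:regen}, $|J(r,s)|\le C\kappa_0(t-r)$. Conditioning on the first spike shows that $G$ is absolutely continuous along the lines of slope one, with derivative $-\Psi(s,x'_r)J(r,s)$. At a spike of $N^x$, the process $G(r,S^x_r)$ jumps by $J(r,S^x_{r-})-h(t-r)$. Since $G(t,\cdot)=0$, taking expectations gives
\[
h*(\Lambda[x]-\Lambda[x'])(t)=\int_0^tk(t,r)(x_r-x'_r)\,dr,\qquad
k(t,r)=\E\big[\nabla_{x_r,x'_r}\Psi(S^x_r)\,J(r,S^x_r)\big].
\]
The times $r$ with $x_r=x'_r$ play no role. By \Aosc, $|\nabla_{x,x'}\Psi|$ is at most $L$ plus a function of integral at most $L$, which is absent if $\omega\equiv0$. With the description \eqref{eq:density} of the law of $S^x_r$, this gives $|k(t,r)|\le C\kappa_0(t-r)$.

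\medskip
-2. \emph{The kernel $k_*$.} Let $G_*(\tau,s)$ and $J_*(\tau,s)$ be the functions above for $x'\equiv x_*$, written in terms of $\tau=t-r$. Then
\[
Q(s)G_*(\tau,s)=-\int_0^\tau Q'(s+z)\big(h(\tau-z)+G_*(\tau-z,0)\big)\,dz.
\]
As $Q'$ is bounded and $h$ is integrable, $J_*(\tau,\cdot)u_*$ is continuous. It also decays exponentially. The quotients $\nabla_{x,x'}\Psi$ have mass at most $2L$ on unit intervals, so \Adiff{} applies to this test function. Define
\[
k_*(\tau)=\int J_*(\tau,s)u_*(s)\,\psi(ds),\qquad
o_\delta(\tau)=\sup\Big|\int\nabla_{x,x'}\Psi(s)J_*(\tau,s)u_*(s)\,ds-k_*(\tau)\Big|.
\]
The supremum is over $x\ne x'$ within $\delta$ of $x_*$, and by continuity it can be restricted to rationals. We have $|k_*|+o_\delta\le C\kappa_0$ and $o_\delta\to0$ pointwise. Hence $\|o_\delta\|_1\to0$ as $\delta\to0$.

Let $Q_s=Q(s+\cdot)/Q(s)$ and $\re z>0$. The formula for $G_*$ gives $\hat G_*(z,s)=(1-z\hat Q_s(z))(\hat h(z)+\hat G_*(z,0))$. It follows that $\hat J_*(\cdot,s)=\hat h\hat Q_s/\hat Q$, and so $\hat k_*=m_*\hat h\hat q/\hat Q$. The function $\hat Q$ has no zero in $\{\re z\ge0\}$: indeed $\hat Q(0)>0$, and $1-z\hat Q(z)$ is the Laplace transform of the probability density $-Q'$. The identity therefore extends to $\re z=0$.

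\medskip
-3. \emph{Comparison of $k$ and $k_*$.} Let $A\ge1+s_0$, $T=3A$, $\delta\le1$ and $\tau=t-r\le A$. Assume that $x$ and $x'$ are within $\delta$ of $x_*$ on $[t-T,t]$. We use three estimates.

First, start two neurons from age $s$ at time $r$, with inputs $x'$ and $x_*$. At time $z$, the law of the age $S_z$ of the second one is an atom at $s+z-r$ plus a density bounded by $b$. The probability that their spike trains differ before $t$ is at most
\[
\int_r^t\E[L\delta+\omega(S_z,x_*,\delta)]\,dz\le C_A\delta.
\]
Their mean intensities thus differ by at most $C_A\delta$ in $L^1([r,t])$, and by at most $b$ pointwise. Since $h\in L^2$, we get $\sup_s|J(r,s)-J_*(\tau,s)|\le C_A\sqrt\delta$.

Second, \eqref{eq:lip} and \eqref{eq:regen} give $|\Lambda[x]-m_*|\le C(\delta+e^{-cA})$ on $[t-2A,t]$. By \eqref{eq:density} and \Aosc, $|u^x(r,s)-u_*(s)|\le C_A\delta+Ce^{-cA}$ for $s\le A$.

Third, the law of $S^x_r$ and $u_*$ both have mass at most $Ce^{-aA}$ on $(A,\infty)$. If $\omega\not\equiv0$, their densities obey the same bound there.

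Together, these estimates give
\[
|k(t,t-\tau)-k_*(\tau)|\le C_A\sqrt\delta+(C_A\delta+CAe^{-cA})\kappa_0(\tau)+o_\delta(\tau),\qquad\tau\le A.
\]
Let $\kappa$ be the right-hand side on $[0,A]$, and $C\kappa_0$ on $(A,\infty)$. Taking $A$ large and then $\delta$ small, we get $\|\kappa\|_1\le\epsilon$, which proves \eqref{eq:lin}.

Finally, if $\uin=u_*$, precede both inputs by the constant $x_*$ on an interval of length $T$. By stationarity, this only shifts the two sides of \eqref{eq:lin}. \qed

\subsection{Proof of Proposition \ref{prop:stab}}\label{app:stab}

By \eqref{eq:diff} and \eqref{eq:lip}, $|x-\bx|\le C(\pi*|h|)*|x-\bx|+|h*D|$. In both regimes, Gr\"onwall's lemma gives
\begin{equation}\label{eq:gronwall}
[x-\bx]_\tau\le C_\tau[h*D]_\tau\qquad\text{for finite }\tau.
\end{equation}
This proves (i). Assume from now on that $x_*$ is linearly stable.

\medskip
-1. \emph{A linear estimate.} Let $K=1+\|\Res\|_1$, and take $T,\delta,\kappa$ from Lemma \ref{lem:lin} with $\epsilon=1/(2K)$. We say that $x$ is \emph{calm} at $t$ if $t\ge T$ and $|x-x_*|\le\delta$ on $[t-T,t]$. A bounded process $y$ can be written $y=e+\Res*e$, with $e=y-k_**y$. Hence
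\begin{equation}\label{eq:linest}
|y-k_**y|\le\kappa*|y|+g\ \text{ on }[0,\theta)\quad\Longrightarrow\quad[y]_\theta\le2K[g]_\theta.
\end{equation}
For deterministic functions and $\theta=\infty$, the same argument gives $\limsup|y|\le2K\limsup g$. Moreover,
\begin{equation}\label{eq:eq}
x-x_*=h*(\Lambda[x]-\Lambda[x_*])+h*D+g_0,\qquad g_0=f_0+h*\Lambda[x_*]-x_*,
\end{equation}
and $g_0(t)\to0$ uniformly over the family. Taking $y=\bx-x_*$ proves (ii).

\medskip
-2. \emph{Trapping.} We claim that there are $T_1\ge T$ and $\delta_1\in(0,\delta)$ with the following property. Suppose that $T_1\le t_1\le t_2$ and
\begin{equation}\label{eq:trap}
|x-x_*|\le\delta_1\text{ on }[t_1-T_1,t_1],\qquad|h*D|\le\delta_1\text{ on }[t_1,t_2].
\end{equation}
Then $x$ is calm on $[t_1,t_2]$.

Let $t_3$ be the first time in $[t_1,t_2]$ at which $|x-x_*|=\delta$, and suppose that it exists. Put $y=(x-x_*)\one_{[t_1,\infty)}$. By \eqref{eq:eq} and \eqref{eq:lin}, the hypothesis of \eqref{eq:linest} holds on $[0,t_3)$ with the constant
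\[
g=C\delta_1+\sup_{t\ge T_1}|g_0(t)|+2R\int_{T_1}^\infty(|k_*|+\kappa).
\]
Choose $\delta_1$ and $T_1$ so that $2Kg\le\delta/2$. Then $|y|\le\delta/2$ before $t_3$, which contradicts the continuity of $x$.

\medskip
-3. \emph{Entrance.} Assume that $x_*$ is globally attracting. We claim that, for every large integer $N$, the conditions
\begin{equation}\label{eq:entry}
t_0\ge N,\qquad\int_{t_0}^{t_0+N}|D_t|\,dt\le1/N
\end{equation}
imply the first part of \eqref{eq:trap} for some $t_1\in[t_0+T_1,t_0+N]$.

Otherwise there are counterexamples $(x^N,\ell^N,t^N_0)$, with data in the family, along a sequence $N\to\infty$. Extend $\ell^N$ by zero to negative times. Along a subsequence, $\ell^N(t^N_0+\cdot)$ converges weakly-$*$ in $L^\infty(\R)$ to some $\ell^\infty$. The functions $h*\ell^N$ are equicontinuous. So $x^N(t_0^N+\cdot)$ converges locally uniformly on $\R_+$ to
\begin{equation}\label{eq:past}
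x^\infty=f+h*\ell^\infty,\qquad f(t)=f_\infty+\int_{-\infty}^0h(t-z)\ell^\infty_z\,dz.
\end{equation}

Consider the law of the age at time $t^N_0$ under the input $x^N$. By \eqref{eq:density}, it has a density at most $Ce^{-as}$ on $[0,t^N_0)$, and its remaining mass tends to zero. Along a further subsequence, it converges against all bounded Borel functions to a bounded density $u$. By the Markov property and \eqref{eq:lip}, $\Lambda[x^N](t^N_0+t)$ converges to $\Lambda[x^\infty](t)$, computed with the initial law $u$. By \eqref{eq:entry}, this limit equals $\ell^\infty_t$ for almost every $t>0$.

In view of \eqref{eq:trunc}, $x^\infty$ is thus the solution of \eqref{eq:limit} for $(u,f)$. It converges to $x_*$, so it is within $\delta_1/2$ of $x_*$ on some interval of length $T_1$. This contradicts the choice of $x^N$, and proves the claim.

Under \eqref{eq:entry}, the Cauchy--Schwarz inequality gives $|h*D|\le b\int_{T_1}^\infty|h|+\|h\|_2\sqrt{b/N}$ on $[t_0+T_1,t_0+N]$. We choose $T_1$, and then $N$, so large that this is at most $\delta_1$. By Step 2, \eqref{eq:entry} then implies that $x$ is calm at $t_0+N$. Hence, for $t\ge2N$, the solution $\bx$ is calm at $t$, and by Markov's inequality
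\begin{equation}\label{eq:calm}
\P(x\text{ is not calm at }t)\le N^2[D]_\infty.
\end{equation}

\medskip
-4. \emph{Proof of (iii) and (iv).} Suppose that $\bx$ is calm from some time $t_1$ on, and let $y=x-\bx$. By \eqref{eq:diff}, the hypothesis of \eqref{eq:linest} holds with
\[
g=|y-k_**y|\ \text{ before }t_1,\qquad g=|h*D|+C\one_{\{x\text{ is not calm}\}}\ \text{ after }t_1.
\]
With \eqref{eq:gronwall}, this gives
\[
[y]_\theta\le C[h*D]_\theta+C\sup_{t_1\le t<\theta}\P(x\text{ is not calm at }t).
\]
For (iii), take $t_1=2N$ and use \eqref{eq:calm}. For (iv), take $t_1\ge T_1$ such that $|\bx-x_*|\le\delta_1/2$ on $[t_1-T_1,\infty)$. Suppose that $\theta>t_1$ and $\sup_{t\le\theta}|h*D(t)|\le\delta_0$. If $\delta_0$ is small, then \eqref{eq:gronwall}, applied to each path, gives \eqref{eq:trap} with $t_2=\theta$. So $x$ is calm on $[t_1,\theta]$. \qed

\subsection{Proof of Proposition \ref{prop:key}}\label{app:key}

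Fix $\eta$ and put $\beta=n^{-1/2}/\eta$. We may assume that $\beta\le1/4$, since \eqref{eq:key} is trivial for bounded $n$. The letter $\varrho$ stands for any quantity of the form $C\eta\rho+C_\eta n^{-1/2}$.

\paragraph{Decomposition of the inputs.}
Let $\mathsf M^l$ and $\overline{\mathsf M}^l$ be the compensated martingales of $N^l$ and $\bN^l$. Martingales with different indices $l$ are orthogonal. Put
\[
\Delta=\frac1n\sum_l|\lambda^l-\bl^l|,\qquad\Xi=\frac1n\sum_l(\lambda^l-b)_+.
\]
The variable $\tilde e_j(r)=n^{-1}\sum_l\big(\int_0^{r-}H_{jl}(r-z)\mathsf M^l(dz)+F_{jl}(r)-f_0(r)\big)$ has second moment at most $C/n$. By the growth bound and the definition of $B$,
\[
(\lambda^j-B)_+\le b_1M*\Big(\frac1n\sum_l(\lambda^l-B)_+\Big)+b_1|\tilde e_j|.
\]
Lemma \ref{lem:volterra} then gives $[\Xi]_\theta\le Cn^{-1/2}$.

Let $I=\{\tau\le A:M(\tau)\le A\}$, where $A=A(\eta)$ is so large that $M^\sharp=M\one_{I^c}$ satisfies $\|M^\sharp\|_1\le\eta^2$. Let $\mathcal V$ be the set of $n$-tuples $v=(v_l)$ of Borel functions with values in $[-b,b]$. For $v\in\mathcal V$, put
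\[
|v|=\frac1n\sum_l|v_l|,\qquad y^v_j=\frac1n\sum_l(H_{jl}\one_I)*v_l,\qquad X^v_j=\bx+y^v_j.
\]
Then $|y^v_j|\le M*|v|$ and $|X^v_j|\le R-1$. The network corresponds to the random element $V=(\lambda^l\wedge b-\bl^l)_l$ of $\mathcal V$, which satisfies $|V|\le\Delta$.

Let $Y_{jl}(r)=\int_0^{r-}H_{jl}(r-z)\bN^l(dz)+F_{jl}(r)-\bx_r$, and set
\[
e_j=\frac1n\sum_{l\ne j}Y_{jl},\qquad
e'_j(r)=\frac{Y_{jj}(r)}n+\frac1n\sum_l\int_0^{r-}H_{jl}(r-z)(\mathsf M^l-\overline{\mathsf M}^l)(dz).
\]
Then $\gamma^j=\bx+e_j+e'_j+n^{-1}\sum_lH_{jl}*(\lambda^l-\bl^l)$, so that
\begin{equation}\label{eq:decomp}
|\gamma^j-X^V_j|\le|e_j+e'_j|+U,\qquad U=M^\sharp*\Delta+M*\Xi.
\end{equation}
The contributions of $H$ and of $F$ to $e_j$ are each a sum of independent centred variables. The bracket of $\mathsf M^l-\overline{\mathsf M}^l$ has density $|\lambda^l-\bl^l|$. Hence, for $r<\theta$,
\begin{equation}\label{eq:noise}
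\E|e_j(r)|\le Cn^{-1/2},\qquad\E\,e'_j(r)^2\le\frac Cn\Big(\rho+\frac1n\Big),\qquad\E U_r\le\eta^2\rho+Cn^{-1/2}.
\end{equation}

\paragraph{An averaging lemma.}
By de Finetti's theorem, the rows of $(H_{ij})$ are i.i.d.\ given their directing measure $\mathsf P$. Draw one more row $(H_{0l})_l$ from $\mathsf P$, conditionally independently of everything else. Unconditionally, its entries are i.i.d.\ with law $\mu_H$. It defines $X^v_0$ as above. One can think of $X_0:=X^V_0$ as the input of a probe neuron, which does not act on the network.

Let $\mathcal G=\sigma(\mathsf P,(H_{0l})_l)$, and let $\mathcal N$ be generated by all the variables except the new row. Given $\mathcal G$, the vectors $\xi_j=((H_{jl})_l,S^j_0,\Pi^j,\zeta^0_j)$, $1\le j\le n$, are i.i.d.

Fix $t<\theta$, and attach to $\xi_j$ the objects $\mathcal P_j$, $O_j$ and $d_j$ of Section \ref{sec:linear}. We use two observables $\phi_j(\mathbf x)$, with values in $\{0,1\}$:
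\begin{enumerate}
\item the decision at the virtual point in $O_j(\mathbf x)$;
\item the indicator of $O_j(\mathbf x)\ne O_j(\bx)$.
\end{enumerate}
Let $\phi^{\rm net}_j$ be the value obtained when $O_j(\mathbf x)$ is replaced by $(S^j_{t-},\one_{\zeta^0_j\le\lambda^j_t})$. For deterministic $v$, let $\overline\phi(v)=\E[\phi_1(X^v_1)\mid\mathsf P]$.

\begin{lem}\label{lem:avg}
For both observables, and all $\mathcal G$-measurable weights $w_j\in[-1,1]$,
\[
\E\Big|\frac1n\sum_jw_j\big(\phi^{\rm net}_j-\overline\phi(V)\big)\Big|\le\varrho.
\]
\end{lem}

\begin{proof}
Splitting the weights, we may assume that $w_j\ge0$. It is enough to bound the positive part, because the argument also applies to $1-\phi_j$. To each $p\in\mathcal P_j$ we attach the margin
\[
\beta_p=\beta+\eta\,d_j(p,\bx_{r_p})\le1/2.
\]
Define a smoothed observable\footnote{It is universally measurable, as the supremum of a Borel function.} by
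\[
\tilde\phi_j(v)=\sup_{\mathbf x}\bigg[\phi_j(\mathbf x)-\Big(\max_{p\in\mathcal P_j}\frac{|x_p-X^v_j(r_p)|}{\beta_p}-1\Big)_+\bigg]\in[0,1].
\]
It is a function of $v$ and $\xi_j$, and it satisfies
\begin{equation}\label{eq:contract}
|\tilde\phi_j(v)-\tilde\phi_j(v')|^2\le\sum_{p\in\mathcal P_j}\beta_p^{-2}\,|y^v_j(r_p)-y^{v'}_j(r_p)|^2.
\end{equation}

-1. \emph{Comparison with the network.} Let $\Gamma_j$ be the event on which
\begin{itemize}
\item neuron $j$ accepts no atom with $\zeta>b$ at a $t$-relevant time, and
\item $|\gamma^j_{r_p}-X^V_j(r_p)|\le\beta_p$ for all $p\in\mathcal P_j$.
\end{itemize}
On $\Gamma_j$, neuron $j$ reaches the last regeneration before $t$, if there is one, with age at least $s_0$ and with $|\gamma^j|\le R$. So it spikes there, and it follows the run with $x_p=\gamma^j_{r_p}$. Hence $\phi_j^{\rm net}\le\tilde\phi_j(V)$ on $\Gamma_j$.

By \eqref{eq:regen}, the probability that the first condition fails, averaged over $j$, is at most $C[\Xi]_\theta$. By \eqref{eq:decomp}, the second can fail at $p$ only if
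\[
|e'_j(r_p)|>\beta,\qquad\text{or}\qquad d_j(p,\bx_{r_p})\le2|e_j(r_p)|/\eta,\qquad\text{or}\qquad d_j(p,\bx_{r_p})\le2U_{r_p}/\eta.
\]
By Lemma \ref{lem:one}(a), it suffices to bound the probabilities of these events at $p=(r,\zeta^0_j)$, for fixed $r\le t$.

By \eqref{eq:noise}, the first has probability at most $C\eta^2(\rho+1/n)$.

For the second, note that $(e_j,S^j_0)$ is independent of $(\Pi^j,\zeta^0_j)$. If $\omega\not\equiv0$, then $e_j$ is also independent of $S^j_0$, by \Ain. Lemma \ref{lem:one}(b) bounds the probability by $Cn^{-1/2}/\eta$.

For the third, $U_r$ does not depend on $j$, and the variables $d_j((r,\zeta^0_j),\bx_r)$ are i.i.d. By Lemma \ref{lem:one}(b) and the Dvoretzky--Kiefer--Wolfowitz inequality, the average of the probabilities is at most $C\E U_r/\eta+Cn^{-1/2}$. Altogether,
\begin{equation}\label{eq:bad}
\frac1n\sum_j\P(\Gamma_j^c)\le\varrho.
\end{equation}

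-2. \emph{Bias.} Let $v$ be deterministic, and suppose that $\tilde\phi_j(v)>\phi_j(X^v_j)$. Then there is $\mathbf x$ with $O_j(\mathbf x)\ne O_j(X^v_j)$ and $|x_p-X^v_j(r_p)|<2\beta_p$ for all $p$. By Lemma \ref{lem:one}(c), some $p=(r,\zeta)$ separates $x_p$ and $X^v_j(r)$. It then separates $\bx_r$ from one of these two numbers. Therefore
\[
d_j(p,X^v_j(r))\le2\beta_p,\qquad d_j(p,\bx_r)\le|y^v_j(r)|+2\beta_p.
\]
Since $\eta\le1/4$, the second inequality gives $\beta_p\le2\beta+2\eta|y^v_j(r)|$. The first one then yields $d_j(p,X^v_j(r))\le4\beta+4\eta\,M*|v|(r)$. We apply Lemma \ref{lem:one}(a) and (b) conditionally on all the rows, and obtain
\begin{equation}\label{eq:bias}
\E[\tilde\phi_j(v)\mid\mathcal G]\le\overline\phi(v)+C\beta+C\eta\,\pi*M*|v|(t).
\end{equation}

-3. \emph{Fluctuations.} Let $\pen(v)=\eta\int_0^te^{-c(t-z)/2}|v|(z)\,dz$ and
\[
Z=\sup_{v\in\mathcal V}\Big[\frac1n\sum_jw_j\big(\tilde\phi_j(v)-\E[\tilde\phi_j(v)\mid\mathcal G]\big)-\pen(v)\Big].
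\]
The bracket is continuous in $v$ for the $L^1([0,t])$ norm, so the supremum can be taken over a countable set. We use \eqref{eq:contract} and apply Lemma \ref{lem:gauss} conditionally on $\mathcal G$. With independent standard Gaussian variables $g_{jp}$, put
\[
W_l(z)=\frac3n\sum_j\sum_{p\in\mathcal P_j}\frac{g_{jp}}{\beta_p}(H_{jl}\one_I)(r_p-z).
\]
Since $y^v_j$ is linear in $v$, the Gaussian supremum can be computed pointwise in $(l,z)$:
\begin{align*}
\E[Z\mid\mathcal G]&\le\E\Big[\sup_v\frac1n\sum_l\int_0^t\big(v_l(z)W_l(z)-\eta e^{-c(t-z)/2}|v_l(z)|\big)dz\Bigm|\mathcal G\Big]\\
&=\frac bn\sum_l\int_0^t\E\big[(|W_l(z)|-\eta e^{-c(t-z)/2})_+\bigm|\mathcal G\big]dz
\le\frac bn\sum_l\int_0^t\frac{\E[W_l(z)^2\mid\mathcal G]}{4\eta e^{-c(t-z)/2}}\,dz.
\end{align*}
By Lemma \ref{lem:one}(b),
\[
\E\big[(\beta+\eta\,d_j((r,\zeta^0_j),\bx_r))^{-2}\big]\le\int_0^\infty\frac{2\eta\,Cy}{(\beta+\eta y)^3}\,dy=\frac C{\eta\beta}.
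\]
As $|H_{jl}\one_I|\le A\one_{[0,A]}$, Lemma \ref{lem:one}(a) gives $\E[W_l(z)^2\mid\mathcal G]\le C_\eta e^{-c(t-z)}/(n\beta)$. Thus
\begin{equation}\label{eq:Z}
\E[Z\mid\mathcal G]\le C_\eta/(n\beta).
\end{equation}
Taking $v=0$ shows that $\E Z_-\le n^{-1/2}$. Hence $\E Z_+\le C_\eta n^{-1/2}$.

\medskip
-4. \emph{Conclusion.} The bound \eqref{eq:bias} holds for all $v$, so we may evaluate it at $V$. With Step 1 and the definition of $Z$, we get
\begin{equation}\label{eq:pathwise}
\frac1n\sum_jw_j\big(\phi_j^{\rm net}-\overline\phi(V)\big)\le\frac1n\sum_j\one_{\Gamma_j^c}+Z_++\pen(V)+C\beta+C\eta\,\pi*M*|V|(t).
\end{equation}
Since $[\,|V|\,]_\theta\le\rho$, every term on the right has mean at most $\varrho$.
\end{proof}

\paragraph{Proof of \eqref{eq:key}.}
For the first observable, $b\,\overline\phi(V)=\E[\Lambda[X_0](t)\mid\mathcal N]=:\ell^0_t$. We average over the marks $\zeta^0_j$ in Lemma \ref{lem:avg}, and get
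\begin{equation}\label{eq:rates}
\E\Big|\frac1n\sum_jw_j(\lambda^j_t\wedge b-\ell^0_t)\Big|\le\varrho\qquad\text{for all }t<\theta.
\end{equation}
In particular $[\ell^n-\ell^0]_\theta\le\varrho$.

Next we compare $X_0$ with $x^n=\bx+h*(\ell^n-\bl)$. Evaluate the kernels at $\tau$ and the intensities at $t-\tau$, and write
\begin{align*}
\frac1n\sum_jH_{0j}V_j-h\,(\ell^n-\bl)={}&\frac1n\sum_jH_{0j}(\lambda^j\wedge b-\ell^0)+h\,(\ell^0-\ell^n)\\
&+\Big(\frac1n\sum_jH_{0j}-h\Big)\ell^0-\Big(\frac1n\sum_jH_{0j}\bl^j-h\,\bl\Big).
\end{align*}
Each of the four terms has mean absolute value at most $M(\tau)\varrho$. For the first two, use \eqref{eq:rates} with $w_j=H_{0j}(\tau)/M(\tau)$ and with $w_j=1$. The last two involve averages of i.i.d.\ centred variables bounded by $CM(\tau)$. We integrate over $\tau\in I\cap[0,t]$. What remains of $X_0-x^n$ is at most $M^\sharp*|\ell^n-\bl|$, whose mean is at most $\eta^2(\rho+bn^{-1/2})$. Therefore
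\begin{equation}\label{eq:probe}
[X_0-x^n]_\theta\le\varrho.
\end{equation}
As $x^n$ is $\mathcal N$-measurable, \eqref{eq:lip} gives
\begin{equation}\label{eq:defect}
|D^n_t|\le|\ell^n_t-\ell^0_t|+C\,\E\big[\pi*|X_0-x^n|(t)\bigm|\mathcal N\big].
\end{equation}
This proves the first inequality of \eqref{eq:key}.

For the second observable, \eqref{eq:lip} gives $\overline\phi(V)\le C\,\E[\pi*|X_0-\bx|(t)\mid\mathcal N]$. On the other hand, $\E\phi^{\rm net}_j$ dominates both $\P(S^j_{t-}\ne\bS^j_{t-})$ and $b^{-1}\E|\lambda^j_t\wedge b-\bl^j_t|$. Lemma \ref{lem:avg} with $w_j=1$ thus yields
\[
\Err(t)\le C[X_0-\bx]_\theta+[\Xi]_\theta+\varrho.
\]
With \eqref{eq:probe}, this is the second inequality of \eqref{eq:key}.

\paragraph{Proof of \eqref{eq:keyexp}.}
We repeat the argument with $\beta=\eta$, where $\eta$ is fixed and $b\eta\le1/2$. Say that a variable $Y$ is \emph{small} if $\E(|Y|-C\eta)_+\le C_\eta e^{-c_\eta n}$, with constants that are uniform in the time variables and in the weights. By convexity, smallness is preserved by finite sums, by conditional expectations, and by integration against a fixed finite measure.

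Now $\Xi=0$ and $U\le b\eta^2\le\eta/2$. Moreover,
\[
e_j+e'_j=\tilde e_j+\frac1n\sum_l(H_{jl}*\bl^l-h*\bl).
\]
At a fixed time, this is the sum of two averages of bounded i.i.d.\ centred variables, and of the terminal value of a martingale with jumps and bracket at most $C/n$. The inequalities of Hoeffding and Bernstein give $\P(|e_j+e'_j|(r)>\eta/2)\le Ce^{-c_\eta n}$. By \eqref{eq:decomp} and Lemma \ref{lem:one}(a), $\P(\Gamma^c_j)\le Ce^{-c_\eta n}$.

Changing one $\xi_j$ changes $Z$ by at most $1/n$. So $Z_+$ is small, by \eqref{eq:Z} and the bounded differences inequality. The last three terms of \eqref{eq:pathwise} are at most $C\eta$. Hence the averages in Lemma \ref{lem:avg} and in \eqref{eq:rates} are small.

It follows that the four terms used for \eqref{eq:probe}, divided by $M(\tau)$, are small. For the last two, this is Hoeffding's inequality again. The remainder is at most $b\eta^2$. Thus $X_0-x^n$ is small, and so is $D^n_t$ by \eqref{eq:defect}. It remains to choose $\eta$ such that $C\eta\le\epsilon$. \qed

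\subsection{Proof of Proposition \ref{prop:poisson}}\label{app:poisson}

Consider two networks that differ only by their deterministic functions $f_0=f$ and $f_0=f'$. We apply \eqref{eq:hellinger} conditionally on $(H_{ij})$ and on the initial ages. It shows that the laws of the two networks are within $C\sqrt n\|f-f'\|_2$ in total variation. We use this to adapt the two steps of the proof of Theorem \ref{thm:main}.

In Step 1, compare $f_*$ and $f_*+n^{-1/2}g$, where $g$ is continuous with compact support. If $\|g\|_2$ is smaller than a fixed constant, the total variation distance is at most $1/2$. For large $n$, both data belong to the family. Under each law, the statistic $n^{-1}\sum_j\int_0^th(t-z)N^j(dz)$ is then within $Cn^{-1/2}$ of the corresponding value of $h*\bl(t)$, with probability at least $4/5$. So these two values differ by at most $2Cn^{-1/2}$. By \eqref{eq:response}, $|\Res*g(t)|\le2C$, and therefore $\Res\in L^2$.

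For $\re z>0$ we get $(1+\hat\Res(z))(1-\hat k_*(z))=1$ and $|\hat\Res(z)|\le C(\re z)^{-1/2}$. Hence $|1-\hat k_*(z)|\ge C^{-1}\sqrt{1\wedge\re z}$. On the other hand, $\int\sqrt t\,|k_*(t)|\,dt<\infty$, so that
\[
|\hat k_*(\alpha+iy)-\hat k_*(iy)|\le\int_0^\infty(1\wedge\alpha t)|k_*(t)|\,dt=o(\sqrt\alpha)\qquad\text{as }\alpha\downarrow0.
\]
Thus $\hat k_*\ne1$ on the imaginary axis as well, and $x_*$ is linearly stable.

By Minkowski's inequality, $t\mapsto\int_t^\infty|h|$ belongs to $L^2$, and so does $f_*-f_\infty$. In Step 2, assume that $f-f_\infty\in L^2$, and take $F_{ij}=(1-p)f_*+pf$. The laws for $p$ and $p'$ are within $Cn|p-p'|$ in total variation. The same statistic shows that $p\mapsto\bx^p$ is continuous for the uniform norm. As before, the solution for $(u,f)$ converges to $x_*$.

This covers the functions $f$ of \eqref{eq:past}, which are the only ones used in Step 3 of \ref{app:stab}. Hence every solution with $f_0(t)\to f_\infty$ is eventually calm, and it converges to $x_*$ by Step 1 of \ref{app:stab}. \qed

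\section{Lemmas}

\subsection{Probabilistic tools}

The next lemma is the usual Gaussian comparison argument \cite{BMe}, with a penalty.

\begin{lem}\label{lem:gauss}
Let $\xi_1,\dots,\xi_n$ be i.i.d., let $w_j\in[0,1]$, and let $\pen$ be a bounded function on a countable set $\mathcal V$. Let $\varphi(v,\xi)\in[0,1]$ satisfy
\[
|\varphi(v,\xi)-\varphi(v',\xi)|^2\le\sum_p|a_p(v,\xi)-a_p(v',\xi)|^2,
\]
where the sum is finite for each $\xi$. Then, with independent standard Gaussian variables $g_{jp}$,
\[
\E\sup_v\Big[\frac1n\sum_jw_j\big(\varphi(v,\xi_j)-\E\varphi(v,\xi_j)\big)-\pen(v)\Big]\le\E\sup_v\Big[\frac3n\sum_{j,p}g_{jp}a_p(v,\xi_j)-\pen(v)\Big].
\]
\end{lem}

\begin{proof}
We may assume that $\mathcal V$ is finite. Symmetrize with an independent sample and uniform signs $\chi_j$, giving half of the penalty to each sample. This bounds the left-hand side by
\[
\E\sup_v\Big[\frac2n\sum_j\chi_jw_j\varphi(v,\xi_j)-\pen(v)\Big].
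\]
By Jensen's inequality, this does not decrease when $\chi_j$ is replaced by $g_j/\E|g_j|$, with $g_j$ standard Gaussian. Note that $2/\E|g_j|\le3$. We conclude, conditionally on the $\xi_j$'s, by the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT}. It states that $\E\max X_v\le\E\max Y_v$ for Gaussian vectors with equal means such that $\E(X_v-X_{v'})^2\le\E(Y_v-Y_{v'})^2$ for all $v,v'$.
\end{proof}

We also use the following classical inequalities.
\begin{itemize}
\item (Dvoretzky--Kiefer--Wolfowitz, see \cite{SW}.) For $n$ i.i.d.\ real variables, the uniform distance between the empirical and the true distribution functions has mean at most $Cn^{-1/2}$, with $C$ universal.
\item (Bounded differences, which contains Hoeffding's inequality, see \cite{BLM}.) Let $Z$ be a function of $n$ independent variables that changes by at most $1/n$ when one of them changes. Then $\P(Z-\E Z\ge y)\le e^{-2ny^2}$.
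\item (Bernstein, see \cite[Appendix B]{SW}.) Consider a martingale started at $0$, with jumps bounded by $\alpha$ and predictable bracket bounded by $v$. It exceeds $y$ with probability at most $\exp(-y^2/(2v+2\alpha y/3))$.
\item (Hellinger bound, see \cite[Sections IV.4 and V.4]{JS}.) Let $P,P'$ be the laws of two non-explosive multivariate point processes, whose intensities are the predictable functionals $\lambda^i$ and $\lambda'^i$ of the path. Then, with $C$ universal,
\begin{equation}\label{eq:hellinger}
d_{\rm TV}(P,P')^2\le C\,\E_P\sum_i\int_0^\infty\Big(\sqrt{\lambda^i_t}-\sqrt{\lambda'^i_t}\Big)^2dt.
\end{equation}
\end{itemize}

\subsection{Analytic lemmas}

The following facts on convolution equations can be found in \cite[Chapters 2 and 9]{GLS}.

\begin{lem}\label{lem:volterra}
Every $k\in L^1_{\rm loc}(\R_+)$ has a unique resolvent $\Res_k\in L^1_{\rm loc}$, which solves $\Res_k=k+k*\Res_k$. The locally integrable solution of $y=g+k*y$ is $g+\Res_k*g$.
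\begin{enumerate}[(i)]
\item (Gr\"onwall.) If $k\ge0$, $g$ is locally bounded, and $y\in L^1_{\rm loc}$ satisfies $0\le y\le g+k*y$, then $y\le g+\Res_k*g$. If $\|k\|_1<1$, then $\Res_k\in L^1$.
\item (Paley--Wiener.) If $k\in L^1$, then $\Res_k\in L^1$ if and only if $\hat k(z)\ne1$ whenever $\re z\ge0$.
\end{enumerate}
\end{lem}

{\small
\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{AN} Z. Agathe-Nerine. Long-term stability of interacting Hawkes processes on random graphs. arXiv:2207.13942.
\bibitem{BMe} P. L. Bartlett and S. Mendelson. Rademacher and Gaussian complexities: risk bounds and structural results. \emph{J. Mach. Learn. Res.}, 3, 2002.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.}, 24, 1996.
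\bibitem{CCT} M. J. C\'aceres, J. A. Ca\~nizo and N. Torres. On the local stability of the elapsed-time model in terms of the transmission delay and interconnection strength. arXiv:2504.17358.
\bibitem{C} J. Chevallier. Mean-field limit of generalized Hawkes processes. \emph{Stochastic Process. Appl.}, 127, 2017. Numbering as in arXiv:1510.05620.
\bibitem{C2} J. Chevallier. Fluctuations for mean-field interacting age-dependent Hawkes processes. \emph{Electron. J. Probab.}, 22, 2017.
\bibitem{Co} Q. Cormier. A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions. arXiv:2002.08649.
\bibitem{DT} F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the torus. arXiv:2104.14973.
\bibitem{DFH} S. Delattre, N. Fournier and M. Hoffmann. Hawkes processes on large networks. \emph{Ann. Appl. Probab.}, 26, 2016.
\bibitem{DL} C. Duval and E. Lu\c{c}on. Local stability and rates of convergence to equilibrium for the Nonlinear Renewal Equation; applications to Hawkes processes. arXiv:2512.14214.
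\bibitem{G} W. Gerstner. Population dynamics of spiking neurons: fast transients, asynchronous states, and locking. \emph{Neural Comput.}, 12, 2000.
\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.
\bibitem{KP} V. Koltchinskii and D. Panchenko. Empirical margin distributions and bounding the generalization error of combined classifiers. \emph{Ann. Statist.}, 30, 2002.
\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{Conference on Learning Theory}, 2015.
\bibitem{LM} E. L\"ocherbach and P. Monmarch\'e. Metastability for systems of interacting neurons. arXiv:2004.13353.
\bibitem{MQW} S. Mischler, C. Qui\~ninao and Q. Weng. Weak and strong connectivity regimes for a general time elapsed neuron network model. arXiv:1802.02893.
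\bibitem{PPS} K. Pakdaman, B. Perthame and D. Salort. Dynamics of a structured neuron population. \emph{Nonlinearity}, 23, 2010.
\bibitem{Q} C. Qui\~ninao. A microscopic spiking neuronal network for the age-structured model. arXiv:1503.00115.
\bibitem{RDL} M. B. Raad, S. Ditlevsen and E. L\"ocherbach. Stability and mean-field limits of age dependent Hawkes processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020.
\bibitem{Sch} V. Schmutz. Mean-field limit of age and leaky memory dependent Hawkes processes. \emph{Stochastic Process. Appl.}, 149, 2022.
\bibitem{SW} G. R. Shorack and J. A. Wellner. \emph{Empirical Processes with Applications to Statistics}. Wiley, 1986.
\end{thebibliography}
}

\end{document}
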